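\documentclass[reprint,twocolumn,amsmath,amssymb,prl]{revtex4-2}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Stable one-way amplification with unlimited gain per cell from Stokes--anti-Stokes coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Stokes--anti-Stokes coherence can make an array of dispersively coupled units exactly one-way and stable at every drive strength. The array uses reciprocal linear couplings and monochromatic drives, and its linearized dynamics is solved without the rotating-wave approximation or adiabatic elimination. Destructive interference removes the backward transmission at all frequencies, and the same condition cancels the dynamical backaction. The eigenvalues are then those of the undriven system, while the gain grows exponentially with length, with a base that can be made arbitrarily large. At any chosen signal frequency, the added noise can approach the quantum limit however noisy the final detector is. We also derive a sharp upper bound on the base for statically driven chains with one high-frequency mode per link, which shows that the two modes per link used here are the minimum.
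\end{abstract}
\maketitle

\textit{Introduction}--Amplification of weak signals underlies quantum measurement, from qubit readout to the detection of forces and fields \cite{Clerk2010}. A useful amplifier has high gain, adds little noise, sends nothing back to the source, and does not oscillate. Dispersively coupled systems, such as optomechanical and magnomechanical devices, offer two processes from which to build one: Stokes scattering creates excitations in pairs, and anti-Stokes scattering exchanges them \cite{Aspelmeyer2014}.

Zhang, Zhang, and Li recently proposed using the Stokes--anti-Stokes coherence (SASC) of dispersively coupled units (DUs) for this purpose \cite{ZZL}. They found complete transmission asymmetry at selected frequencies and quadratures, and an enhanced signal-to-noise ratio (SNR) in a dual DU. For chains they reported exponential gain, with a base of about $3.68$ under static drives and about $450$ under amplitude-modulated drives. This raises the question of how large the base can be in a chain that remains stable. Each DU modifies the spring constant and damping of its mechanical mode, and any backward transmission closes a feedback loop around the gain.

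Much is known about effective models. Balancing coherent and dissipative interactions gives one-way coupling \cite{MC2015}, directional chains amplify exponentially \cite{McDonald2018,Wanjura2020}, and gain need not bring a system close to instability \cite{MC2015,Metelmann2022}. These constructions use the rotating-wave approximation (RWA) or instantaneous engineered reservoirs, so they do not establish stability at arbitrary pump strength. An optomechanical chain has been realized with modulated drives \cite{Slim2024}. Static drive phases also produce nonreciprocity \cite{Fang2017,Seif2018,Denis2020,Mishra2026}, but the isolation condition generally depends on frequency because the mediating modes have finite linewidths. Broadband one-way interactions arise from a field that itself propagates in one direction \cite{Karg2019}. Closest to our mechanism is the optical binding of levitated particles, where a drive phase compensates a propagation phase and gives a one-way force in the Markovian limit \cite{Rieser2022,Rudolph2023}.

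In this Letter, we find the necessary and sufficient condition for two reciprocally coupled resonators of finite linewidth to transmit a force in one direction at all frequencies. This condition forces the backaction at the two ends of the link to be opposite, so that it cancels in an array. The resulting amplifier is exactly solvable with all counter-rotating terms retained, is stable for every length and drive strength, and can approach the quantum limit of noise. Derivations are given in the appended Supplemental Material, Secs.~S1--S6.

\textit{Dynamical characteristics of linked units}--Consider mechanical modes $\hat b_j$ with frequency $\omega_b$, damping rate $\kappa_b$, and position $\hat x_j=\hat b_j+\hat b_j^\dag$. Each high-frequency mode $\hat a_\mu$ couples to one of them through $g_\mu\hat a_\mu^\dag\hat a_\mu\hat x_{j(\mu)}$, where $\hbar=1$. In the frame of the drive, the fluctuations obey the linearized Langevin equations
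\begin{align}
\dot{\hat a}_\mu={}&-\sum_\nu K_{\mu\nu}\hat a_\nu-iG_\mu\hat x_{j(\mu)}+(L\hat a_{\rm in})_\mu,\nonumber\\
\dot{\hat b}_j={}&-(i\omega_b+\kappa_b/2)\hat b_j+\sqrt{\kappa_b}\,\hat b_{j,\rm in}\nonumber\\
&-i\sum_{\mu:\,j(\mu)=j}(G_\mu^*\hat a_\mu+G_\mu\hat a_\mu^\dag).\label{qle}
\end{align}
The matrix $K$ contains the decay rates, linear couplings, and effective detunings, including the static radiation-pressure shifts. It is reciprocal and passive: $K=K^{\rm T}$ and $K+K^\dag=LL^\dag$. Local drives of amplitude $K\langle\hat a\rangle$ produce any desired couplings $G_\mu=g_\mu\langle\hat a_\mu\rangle=|G_\mu|e^{i\theta_\mu}$. Throughout, ``exact'' and ``stable'' refer to \eref{qle}.

We write $s=-i\omega$ and $\bar f(s)=f(s^*)^*$. The inverse mechanical susceptibility is
\begin{equation}
Z(s)=\frac{s^2+\kappa_bs+\omega_0^2}{2\omega_b},\qquad \omega_0^2=\omega_b^2+\frac{\kappa_b^2}{4}.
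\end{equation}
A displacement at mode $\nu$ causes mode $\mu$ to exert the force $\Sigma_{\mu\nu}\hat x_{j(\nu)}$, with
\begin{equation}\label{sigma}
\Sigma_{\mu\nu}=i\left(G_\mu^*G_\nu\chi_{\mu\nu}-G_\mu G_\nu^*\bar\chi_{\mu\nu}\right)
\end{equation}
and $\chi=(s+K)^{-1}$. For $\omega>0$ the two terms are the anti-Stokes and Stokes amplitudes. They carry opposite drive phases, so they can interfere differently in the two directions even though $\chi$ is symmetric.

A \emph{link} is a pair of coupled modes, $\mu=1,2$, attached to a left and a right mechanical mode:
\begin{equation}\label{K}
K=\begin{pmatrix}k_1+i\Delta_1&\Gamma+iJ\\ \Gamma+iJ&k_2+i\Delta_2\end{pmatrix}.
\end{equation}
Here $k_\mu=\kappa_\mu/2$ are the half linewidths, $J$ is a coherent coupling, and $\Gamma$ arises from a shared bath, as in cavity magnonics \cite{Wang2019}. Passivity requires $\Gamma^2\le k_1k_2$, which allows internal losses. We set $\Gamma+iJ=\eta e^{i\vartheta}$ with $\eta>0$ and assume $G_1G_2\neq0$.

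The backward coupling $\Sigma_{12}$ vanishes at all frequencies if and only if (Sec.~S2)
\begin{equation}\label{cond}
\begin{gathered}
\Delta_1=-\Delta_2\equiv\Delta,\qquad \Delta(k_2-k_1)=2\Gamma J,\\
\theta_1-\theta_2=\vartheta\pmod\pi .
\end{gathered}
\end{equation}
The first line gives the Stokes and anti-Stokes amplitudes the same poles, and the second makes them cancel. For $\theta_1-\theta_2=\vartheta$ the remaining elements are
\begin{equation}\label{link}
\begin{gathered}
F\equiv\Sigma_{21}=\frac{2\eta|G_1G_2|\sin2\vartheta}{d(s)},\\
\Sigma_{11}=\frac{2\Delta|G_1|^2}{d(s)},\qquad \Sigma_{22}=-\frac{2\Delta|G_2|^2}{d(s)},
\end{gathered}
\end{equation}
where $d(s)=s^2+ks+d_0$, $k=k_1+k_2$, and $d_0=k_1k_2-\Gamma^2+\Delta^2+J^2$.

The forward coupling survives precisely when $\Gamma J\ne0$, which we assume from now on. Any such pair with unequal linewidths becomes one-way once two detunings and one phase are set. Since \eref{cond} does not contain $\omega_b$, this holds at any sideband resolution. Moreover, the self-energies $\Sigma_{11}$ and $\Sigma_{22}$ have the same frequency dependence and opposite signs.

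\textit{Applications of arrays of linked units}--We now connect $N\ge2$ mechanical modes with links $j=0,\dots,N$. Mode 1 of link $j$ couples to $\hat b_j$ and mode 2 to $\hat b_{j+1}$. Links $0$ and $N$ are terminations whose outer modes have no mechanical partner. Each cell is therefore a dual DU. We take identical links satisfying \eref{cond}, with a common magnitude $|G_\mu|=G$. More generally, it suffices that the links share $d(s)$ and that $\Delta|G_\mu|^2$ is the same for the two link modes of each cell. As in Ref.~\cite{ZZL}, the signal enters through a resonantly driven mode $\hat m$ and leaves through a resonantly driven mode $\hat c$. We attach these to $\hat b_1$ and $\hat b_N$, respectively.

The two link self-energies cancel on every site, and resonant modes contribute none. The array thus obeys
\begin{equation}\label{cascade}
Z\hat x_j=F\hat x_{j-1}+\hat e_j,\qquad \hat x_0\equiv0,
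\end{equation}
where $\hat e_j$ contains only input fields. The drift matrix $M$ of the complete system satisfies (Sec.~S1)
\begin{align}
\det(s-M)={}&(s+\kappa_m/2)^2(s+\kappa_c/2)^2\nonumber\\
&\times d(s)^{2N+2}\,[2\omega_bZ(s)]^N.\label{char}
\end{align}
No dispersive coupling appears on the right. Because $k,d_0,\kappa_b>0$, every root has a negative real part. Hence the array is stable for all $N$, $G$, $G_m$, and $G_c$. The same proof allows a different frequency and damping rate for each mechanical mode.

Let $\hat X$ and $\hat Y$ be the amplitude and phase quadratures relative to the local $\theta_\mu$, and let $h_\mu=\sqrt{2\kappa_\mu}|G_\mu|/(s+\kappa_\mu/2)$ for $\mu=m,c$. The power gain from $\hat X_{m,\rm in}$ to $\hat Y_{c,\rm out}$ is
\begin{equation}\label{gain}
S_{\rm AP}=\left|\frac{h_mh_c}{Z}\right|^2\cG^{N-1},\quad
\cG(\omega)=\left|\frac{4\Gamma JG^2}{\eta\,d\,Z}\right|^2 .
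\end{equation}
The prefactor is the gain of a single resonant dual DU. The base $\cG=|F/Z|^2$ grows as $G^4$ with a fixed line shape, so it can exceed any prescribed value throughout any finite band.

In the reverse direction, $\hat x_1$ is independent of $\hat c_{\rm in}$. The asymmetry factor of Ref.~\cite{ZZL}, evaluated between the two ports, therefore has $|\mathcal R|=1$ at every frequency, and the reverse transmission vanishes for every pair of quadratures. Setting $\theta_1-\theta_2=-\vartheta$ reverses a link without changing its self-energies. Equation~(\ref{char}) consequently holds for every pattern of directions, including patterns that converge on one mechanical mode.

As an example, take $\kappa_1=4\kappa_2=\omega_b$, $\Gamma=0.25\omega_b$, $J=-0.6\omega_b$, and $\Delta=0.8\omega_b$. Then $\eta=0.65\omega_b$, $d_0=\omega_b^2$, and the amplitude gain per cell is $\sqrt{\cG(\omega_b)}\simeq(192/65)G^2/(\kappa_b\omega_b)$. With $G=0.2\omega_b$ and $\kappa_b=10^{-4}\omega_b$, values that appear in Fig.~4 of Ref.~\cite{ZZL}, this equals $1.18\times10^3$ under static drives. It exceeds both bases quoted there, although those refer to other architectures and parameters. The essential improvement is that stability sets no ceiling on the base.

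We next turn to detection. Let the link baths and $\hat c_{\rm in}$ be in vacuum, and let the final detector add $n_{\rm det}$ quanta. For a unit signal in $\hat X_{m,\rm in}$ at $\omega>0$, we find (Sec.~S3)
\begin{align}
S_{\rm SNR}={}&\left[m_{\rm th}+\tfrac12+S_{\rm add}/|h_m|^2\right]^{-1},\nonumber\\
S_{\rm add}={}&S_b\sum_{l=0}^{N-1}\cG^{-l}+|\im Z|\sum_{l=0}^{N-2}\cG^{-l}\nonumber\\
&+\|U\|^2+\cG^{1-N}S_c.\label{noise}
\end{align}
Here $m_{\rm th}$ and $b_{\rm th}$ denote thermal occupations, $S_b=\kappa_b(b_{\rm th}+\frac12)(\omega^2+\omega_0^2)/2\omega_b^2$ is the mechanical bath noise, and
\begin{equation}\label{Sc}
S_c=\tfrac12|h_c|^2+(n_{\rm det}+\tfrac12)|Z/h_c|^2
\end{equation}
is the readout noise. The vector $U$ collects the input-referred amplitudes of the link vacuum fields at the anti-Stokes frequency. Wherever $\cG>1$, the added noise is bounded uniformly in $N$ and the detector contribution vanishes exponentially.

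Interference can also remove $U$. For every $\omega>0$ and every prescribed $\cG>1$, Sec.~S4 gives explicit parameters for which
\begin{equation}\label{ql}
\lim_{N\to\infty}S_{\rm add}=\frac{\cG}{\cG-1}\left(S_b+|\im Z|\right),
\end{equation}
with corrections of order $\cG^{-N}$. By \eref{noise}, this is the minimum for these arrays at the given $\cG$. The design assumes that each link decays only into its shared bath. It is optimal at one frequency; finite bands carry a further noise cost in related models \cite{Li2026}. Decoupling the loss channels from the signal response is the known route to minimal noise in RWA networks \cite{Lau2018,Li2026}. Here it is achieved within the constraints of \eref{cond} and beyond the RWA.

Any stationary linear measurement of a force on an oscillator of susceptibility $1/Z$ adds noise of at least $|\im Z|$, the dissipative quantum limit \cite{Khalili2021}. For large $\cG$, the array therefore approaches the best SNR available to any such readout of $\hat b_1$. By comparison, a single resonant dual DU read out in the phase quadrature has
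\begin{equation}
S_{\rm add}=S_b+S_c\ge S_b+|Z|\sqrt{1+2n_{\rm det}}.
\end{equation}
A sufficiently long array of high gain does strictly better whenever $n_{\rm det}>0$ or $\omega\ne\omega_0$. At $\omega=\omega_0$ the design requires $G^2\simeq\frac12\kappa_b\omega_b\sqrt{\cG(\cG+1)}$. For $\kappa_b=10^{-4}\omega_b$, a gain of $20$~dB per cell with noise about $1\%$ above the limit needs $G\simeq0.071\omega_b$, $\kappa_1\simeq800\omega_b$, and $\kappa_2\simeq2\omega_b$.

\textit{Discussion and conclusion}--Could a single high-frequency mode, shared by neighboring mechanical modes, replace the link? Allow shared mode $j$ any linewidth $\kappa_j$, any detuning, and any static complex couplings $G_{j,j}$ and $G_{j,j+1}$. Let $D_{N1}(\omega)$ be the response of $\hat x_N$ to a force on $\hat x_1$. A chain at its oscillation threshold has divergent gain, so a bound must involve a margin. We say that the chain has margin $\varepsilon$ at $\omega\neq0$ if no complex changes of $Z$ at the two end sites, each of modulus below $\varepsilon$, make it self-oscillate at $\omega$. Such changes describe loading by the source and detector. We then obtain (Sec.~S5)
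\begin{equation}\label{bound}
\begin{gathered}
|D_{N1}(\omega)|^2\le\frac1{\varepsilon^2}\prod_{j=1}^{N-1}\rho_j,\\
\rho_j=\frac{\kappa_j}{2|\omega|}+\sqrt{1+\frac{\kappa_j^2}{4\omega^2}}.
\end{gathered}
\end{equation}
This is a counterpart of the maximum stable gain of electronic two-ports \cite{Rollett1962}. The base is sharp: as $\kappa_b/\omega_b\to0$, it is approached near $\omega_b$ by chains that are stable for all $N$ with a margin independent of $N$.

Equation~(\ref{bound}) quantifies the benefit of unresolved sidebands, since $\rho_j\to1$ for $\kappa_j\ll\omega$ and $\rho_j\simeq\kappa_j/\omega$ for $\kappa_j\gg\omega$. For $\kappa_j\le\omega$, however, the base cannot exceed $(1+\sqrt5)/2$ at any drive power, unless the margin shrinks exponentially with $N$. If one mean field sets both couplings of each shared mode, the product in \eref{bound} can be replaced by $1$. Our array has margin $|Z|$ for every $N$ and $G$. Two modes per link are thus necessary and sufficient for an unlimited base at fixed linewidths and margin under static drives.

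High gain does require precision. In Sec.~S6 we give a stability criterion for imperfect links that is independent of $N$. For example, arbitrary errors in the link phases are tolerated if they are smaller than $\sin^22\vartheta/(4\max_\omega\cG)$. This is $2.5$~mrad for a peak gain of $20$~dB per cell at $|\vartheta|=\pi/4$. The total gain of a real device will also be limited by saturation, which lies outside the linearized model.

In conclusion, SASC in a reciprocal two-mode link removes both backward transmission and dynamical backaction from an array, at all frequencies. Monochromatic drives then give exponential gain with an unlimited base, eigenvalues independent of the drive strength, and noise that can approach the quantum limit. Neither resolved sidebands nor modulated drives are required.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
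\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{S1. Mechanical response and drift spectrum}

All operators, including the creation operators, are transformed with the same kernel $e^{i\omega t}$, so that $\partial_t\to s$. Let $\mathsf G=\mathrm{diag}(G_\mu)$, and let $\hat{\mathsf x}$ have components $\hat x_{j(\mu)}$. The first line of \eref{qle} and its adjoint give
\begin{equation}
\hat a=\chi(-i\mathsf G\hat{\mathsf x}+L\hat a_{\rm in}),\qquad
\hat a^\dag=\bar\chi(i\mathsf G^*\hat{\mathsf x}+L^*\hat a_{\rm in}^\dag).
\end{equation}
The operators $\hat f_\mu=G_\mu^*\hat a_\mu+G_\mu\hat a_\mu^\dag$ are therefore
\begin{equation}\label{force}
\hat f=-\Sigma\hat{\mathsf x}+\hat\zeta,\qquad
\Sigma=i(\mathsf G^*\chi\mathsf G-\mathsf G\bar\chi\mathsf G^*),\qquad
\hat\zeta=u\hat a_{\rm in}+v\hat a_{\rm in}^\dag,
\end{equation}
with $u=\mathsf G^*\chi L$ and $v=\mathsf G\bar\chi L^*$. This proves \eref{sigma}. An isolated mode with half linewidth $k_\mu$ and detuning $\Delta_\mu$ has $\Sigma_{\mu\mu}=2\Delta_\mu|G_\mu|^2/[(s+k_\mu)^2+\Delta_\mu^2]$. This vanishes for the resonant modes $m$ and $c$.

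Define the $N\times N$ matrix $\widetilde\Sigma_{jl}$ by summing $\Sigma_{\mu\nu}$ over $j(\mu)=j$ and $j(\nu)=l$. With $\hat p_j=-i(\hat b_j-\hat b_j^\dag)$, the mechanical equations without their inputs are
\begin{equation}\label{xp}
(s+\kappa_b/2)\hat x_j=\omega_b\hat p_j,\qquad
(s+\kappa_b/2)\hat p_j=-\omega_b\hat x_j-2\sum_{j(\mu)=j}\hat f_\mu .
\end{equation}
Restoring the inputs and eliminating $\hat p$ gives $(Z-\widetilde\Sigma)\hat x=\hat e$, where
\begin{equation}\label{e}
\hat e_j=\hat\xi_j-\sum_{j(\mu)=j}\hat\zeta_\mu,\qquad
\hat\xi_j=\frac{\sqrt{\kappa_b}}{2\omega_b}\left[\left(s+\frac{\kappa_b}2-i\omega_b\right)\hat b_{j,\rm in}+\left(s+\frac{\kappa_b}2+i\omega_b\right)\hat b^\dag_{j,\rm in}\right].
\end{equation}
These eliminations are Schur complements of $s-M$, so
\begin{equation}\label{schur}
\det(s-M)=\det(s+K)\det(s+K^*)\,(2\omega_b)^N\det(Z-\widetilde\Sigma).
\end{equation}
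This identity accounts for every eigenvalue, including those not visible at the ports. For unequal mechanical modes, $Z$ becomes a diagonal matrix and $(2\omega_b)^N$ becomes $\prod_j2\omega_{b,j}$.

In the array, $\widetilde\Sigma$ is tridiagonal. By \eref{link} and the balance of $\Delta|G_\mu|^2$ in each cell, its diagonal vanishes. The determinant of a tridiagonal matrix depends on its off-diagonal entries only through the products $\widetilde\Sigma_{j+1,j}\widetilde\Sigma_{j,j+1}$, and these vanish for either orientation of a link. Thus $\det(Z-\widetilde\Sigma)=Z^N$. Each link contributes $d\bar d=d^2$ to \eref{schur}, which proves \eref{char}.

\section*{S2. Classification of one-way links}

For the general matrix (\ref{K}), let $d(s)=\det(s+K)$ and $\varphi=\theta_1-\theta_2$. Then
\begin{equation}
\chi_{11}=\frac{s+k_2+i\Delta_2}{d},\qquad \chi_{22}=\frac{s+k_1+i\Delta_1}{d},\qquad \chi_{12}=\chi_{21}=-\frac{\eta e^{i\vartheta}}{d},
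\end{equation}
and \eref{sigma} gives
\begin{equation}\label{offdiag}
\Sigma_{12}=-i\eta|G_1G_2|\left[\frac{e^{i(\vartheta-\varphi)}}{d}-\frac{e^{-i(\vartheta-\varphi)}}{\bar d}\right],\qquad
\Sigma_{21}=-i\eta|G_1G_2|\left[\frac{e^{i(\vartheta+\varphi)}}{d}-\frac{e^{-i(\vartheta+\varphi)}}{\bar d}\right].
\end{equation}
Hence $\Sigma_{12}\equiv0$ if and only if $d=e^{2i(\vartheta-\varphi)}\bar d$. Both polynomials are monic, so this is equivalent to $\varphi=\vartheta\pmod\pi$ together with $d=\bar d$. The imaginary parts of the linear and constant coefficients of $d$ are $\Delta_1+\Delta_2$ and $\Delta_1k_2+\Delta_2k_1-2\Gamma J$. Setting them to zero gives \eref{cond}, and the real parts are then $k$ and $d_0$.

For $d=\bar d$ and $\varphi=\vartheta$, \eref{offdiag} gives $F=2\eta|G_1G_2|\sin2\vartheta/d=4\Gamma J|G_1G_2|/(\eta d)$. The diagonal elements $\Sigma_{\mu\mu}=i|G_\mu|^2(\chi_{\mu\mu}-\bar\chi_{\mu\mu})$ are independent of $\varphi$ and take the values in \eref{link}. Finally, $0<\Gamma^2\le k_1k_2$ implies $k>0$ and $d_0\ge J^2>0$. Both roots of $d$ therefore lie in the open left half-plane.

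\section*{S3. Gain and noise spectra}

We use symmetrized, double-sided spectra, for which a vacuum quadrature has the value $1/2$. For $\mu=m,c$, write $e^{-i\theta_\mu}\hat a_\mu=(\hat X_\mu+i\hat Y_\mu)/\sqrt2$. The relation $\hat a_{\rm out}=\sqrt\kappa\,\hat a-\hat a_{\rm in}$ and \eref{qle} give
\begin{equation}\label{io}
\hat\zeta_\mu=h_\mu\hat X_{\mu,\rm in},\qquad
\hat X_{\mu,\rm out}=r_\mu\hat X_{\mu,\rm in},\qquad
\hat Y_{\mu,\rm out}=r_\mu\hat Y_{\mu,\rm in}-h_\mu\hat x_{j(\mu)},
\end{equation}
where $r_\mu=(\kappa_\mu/2-s)/(\kappa_\mu/2+s)$ has unit modulus. With $\lambda=F/Z$ and $w_j=\lambda^{1-j}$, iteration of \eref{cascade} yields
\begin{equation}\label{xN}
\hat x_1=\frac{\hat e_1}{Z},\qquad \hat x_N=\frac{\lambda^{N-1}}{Z}\sum_{j=1}^Nw_j\hat e_j .
\end{equation}
The first relation proves reverse isolation. The second shows that the coefficient of $\hat X_{m,\rm in}$ in $\hat Y_{c,\rm out}$ is $h_mh_c\lambda^{N-1}/Z$, which proves \eref{gain}.

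We refer all other noise to a force on $\hat b_1$. By \eref{e}, mechanical bath $j$ contributes $|w_j|^2S_b$. The two quadratures of $\hat c_{\rm in}$ and the detector together contribute $|w_N|^2S_c$.

For the links, let $\mathsf w$ be the row vector with entries $w_{j(\mu)}$ over the link modes, with zero for the two outer modes. Set $U=\mathsf wu$ and $V=\mathsf wv$. The link noise is $(\|U\|^2+\|V\|^2)/2$. For imaginary $s$ we have $\chi LL^\dag\chi^\dag=\chi+\chi^\dag$, and likewise for $\bar\chi$ with $L^*$. Equation~(\ref{force}) then implies $uu^\dag-vv^\dag=-i(\Sigma-\Sigma^\dag)$, so that
\begin{equation}
\|U\|^2-\|V\|^2=2\im\sum_{j,l}w_j\widetilde\Sigma_{jl}w_l^*
=2\im\sum_{j=1}^{N-1}w_{j+1}Fw_j^*
=2\im Z\sum_{j=1}^{N-1}|w_j|^2 .
\end{equation}
Since $\im Z<0$ for $\omega>0$, the link noise equals $\|U\|^2+|\im Z|\sum_{j=1}^{N-1}\cG^{1-j}$. This proves \eref{noise}.

Different links have independent baths. Writing $u_1,u_2$ for the rows of $u$ within one of the identical links $1,\dots,N$, we have
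\begin{equation}\label{U}
\|U\|^2=\|u_2^{(0)}\|^2+\|u_1+u_2/\lambda\|^2\sum_{j=1}^{N-1}\cG^{1-j}+\|u_1\|^2\cG^{1-N},
\end{equation}
where the superscript labels link $0$. This is bounded in $N$ for $\cG>1$.

\section*{S4. Quantum-limited design}

Consider links with a single bath, $L=\sqrt{2k}\,(\cos\beta,\sin\beta)^{\rm T}$, and
\begin{equation}\label{family}
k_1=k\cos^2\beta,\quad k_2=k\sin^2\beta,\quad \Gamma=\tfrac k2\sin2\beta,\quad \Delta=\Omega\sin2\beta,\quad J=-\Omega\cos2\beta .
\end{equation}
For every $\beta$ they satisfy the first line of \eref{cond}, with $d=s^2+ks+\Omega^2$. Matrix multiplication gives
\begin{equation}
\chi L=\frac{\sqrt{2k}}{d}\begin{pmatrix}s\cos\beta-i\Omega\sin\beta\\ s\sin\beta+i\Omega\cos\beta\end{pmatrix}.
\end{equation}
Fix $\omega>0$ and write $\Omega=\omega\cot\alpha$. With $C=\sqrt{2k(\Omega^2+\omega^2)}/d$, we obtain
\begin{equation}\label{u12}
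u_1=-iCG_1^*\sin(\alpha+\beta),\qquad u_2=iCG_2^*\cos(\alpha+\beta).
\end{equation}
For $|G_1|=|G_2|$ and $\theta_1-\theta_2=\vartheta$, the middle term of \eref{U} therefore vanishes if
\begin{equation}\label{match}
\lambda=e^{i\vartheta}\cot(\alpha+\beta).
\end{equation}

To satisfy this condition, write $-Z(-i\omega)=|Z|e^{iz}$, where $0<z<\pi$. For $\alpha\in(0,\pi/4)$, choose $k$, $\beta\in(0,\pi/4)$, and $G$ according to
\begin{equation}\label{design}
k=2\Omega\cot2\alpha\,\tan\frac z2,\qquad
\cot2\beta=\cot2\alpha\,\tan^2\frac z2,\qquad
G^2=\frac{|dZ|\cot(\alpha+\beta)}{2\eta\sin z}.
\end{equation}
Because $\cot2\alpha=(\Omega^2-\omega^2)/(2\Omega\omega)>0$, the first choice gives $d=\Omega^2-\omega^2-ik\omega=|d|e^{-iz/2}$. The second gives $J/\Gamma=-(2\Omega/k)\cot2\beta=-\tan(z/2)$ with $\Gamma>0$, so $\vartheta=-z/2$. Hence
\begin{equation}
\lambda=\frac{2\eta G^2\sin2\vartheta}{dZ}=\frac{2\eta G^2\sin z}{|dZ|}\,e^{-iz/2},
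\end{equation}
and the third choice gives \eref{match}. As $\alpha$ runs over $(0,\pi/4)$, the sum $\alpha+\beta$ increases continuously from $0$ to $\pi/2$. Thus $\cG=\cot^2(\alpha+\beta)$ takes every positive value.

We use these parameters for links $1,\dots,N$. For link $0$ we use \eref{family} with the same $k$ and $\Omega$, but with
\begin{equation}
\beta^{(0)}=\frac\pi2-\alpha,\qquad |G_2^{(0)}|^2=G^2\,\frac{\sin2\beta}{\sin2\alpha}.
\end{equation}
This link has the same $d(s)$ and satisfies $\Delta^{(0)}|G_2^{(0)}|^2=\Delta G^2$, so Eqs.~(\ref{cascade}) and (\ref{char}) still hold. By \eref{u12}, $u_2^{(0)}=0$. Only $\|U\|^2=|u_1|^2\cG^{1-N}$ remains, and summing the series in \eref{noise} proves \eref{ql}.

At $\omega=\omega_0$ we have $z=\pi/2$, and the design reduces to
\begin{equation}
\beta=\alpha,\quad \cG=\cot^22\alpha,\quad k_2=\omega_0\cos2\alpha,\quad k_1=k_2\cot^2\alpha,\quad G^2=\omega_0|Z|\sqrt{\cG(\cG+1)},
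\end{equation}
with $|Z|=\kappa_b\omega_0/2\omega_b$. Setting $\cG=100$ gives the values in the main text.

\section*{S5. Chains with one shared mode per link}

\textit{Upper bound.} Let $\varphi_j=\arg G_{j,j+1}-\arg G_{j,j}$ and $k_j=\kappa_j/2$. The elimination of Sec.~S1 gives a tridiagonal $\widetilde\Sigma$ with forward and backward elements
\begin{equation}\label{FB}
F_j,\ B_j=2|G_{j,j}G_{j,j+1}|\,\frac{\Delta_j\cos\varphi_j\pm(s+k_j)\sin\varphi_j}{(s+k_j)^2+\Delta_j^2}.
\end{equation}
Its diagonal, which includes any self-energies of the input and output modes, may be arbitrary. Let $D=(Z-\widetilde\Sigma)^{-1}$. By Cramer's rule,
\begin{equation}\label{cramer}
D_{N1}=\frac{\prod_jF_j}{\det(Z-\widetilde\Sigma)},\qquad D_{1N}=\frac{\prod_jB_j}{\det(Z-\widetilde\Sigma)}.
\end{equation}
We may assume that no $F_j$ vanishes. If $\sin\varphi_j=0$, then $F_j=B_j$. This is the case when both couplings are real multiples of one mean field. Otherwise, put $y=\Delta_j\cot\varphi_j$ and $R=\sqrt{k_j^2+\omega^2}$. Using $2yR\le y^2+R^2$, we find
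\begin{equation}\label{ratio}
\left|\frac{F_j}{B_j}\right|^2=\frac{y^2+R^2+2yk_j}{y^2+R^2-2yk_j}\le\frac{R+k_j}{R-k_j}=\rho_j^2,
\end{equation}
with equality at $y=R$.

Now change $Z$ at the end sites by $\delta_1$ and $\delta_N$. The determinant is multiplied by
\begin{equation}
(1+\delta_1D_{11})(1+\delta_ND_{NN})-\delta_1\delta_ND_{1N}D_{N1}.
\end{equation}
A margin $\varepsilon$ means that $D$ exists and that this factor is nonzero for $|\delta_1|,|\delta_N|<\varepsilon$. Taking $\delta_N=0$ shows that
\begin{equation}
\Psi(\delta_1)=D_{NN}-\frac{\delta_1D_{1N}D_{N1}}{1+\delta_1D_{11}}
\end{equation}
is analytic for $|\delta_1|<\varepsilon$. Since $1+\delta_N\Psi\ne0$ for all $|\delta_N|<\varepsilon$, we have $|\Psi|\le1/\varepsilon$. Cauchy's estimate then gives $|D_{1N}D_{N1}|=|\Psi'(0)|\le\varepsilon^{-2}$. By \eref{cramer}, $|D_{N1}|^2=|D_{1N}D_{N1}|\prod_j|F_j/B_j|$, and \eref{bound} follows from \eref{ratio}.

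\textit{Sharpness.} Take modes $j=0,\dots,N$ of equal linewidth $\kappa$, with the two outer modes attached only to $\hat b_1$ and $\hat b_N$. Let all couplings have magnitude $G$. Set $R=\sqrt{\kappa^2/4+\omega_b^2}$ and $\Delta_j=(-1)^jR$, with $\varphi_j=\pi/4$ for even $j$ and $3\pi/4$ for odd $j$. The self-energies cancel, and all links have
\begin{equation}
F,\ B=\sqrt2\,G^2\,\frac{R\pm(s+\kappa/2)}{(s+\kappa/2)^2+R^2}.
\end{equation}
At $s=-i\omega_b$ this gives $|F/B|=\rho(\omega_b)$ and $FB=-4G^4\omega_b/[\kappa^2(\omega_b+i\kappa/2)]$, which is not real. Define $Q(s)=4FB/Z^2\equiv G^4q(s)$. The tridiagonal Toeplitz determinant is
\begin{equation}\label{toep}
\det(Z-\widetilde\Sigma)=Z^N\prod_{l=1}^N\left(1-\sqrt Q\cos\frac{\pi l}{N+1}\right)
=Z^N\,\frac{\nu_+^{N+1}-\nu_-^{N+1}}{\nu_+-\nu_-},\qquad \nu_\pm=\frac{1\pm\sqrt{1-Q}}2 .
\end{equation}
In the closed right half-plane it can vanish only where $Q$ is real and larger than $1$.

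The function $q$ is analytic in that half-plane and vanishes at infinity, so it has a largest nonnegative real value $q_*$ there, with infinity included. For $\omega=\omega_b+\kappa_by/2$ with bounded $y$, we have $Z=-\frac12\kappa_b(y+i)+O(\kappa_b^2)$. The phase of $(y+i)^2$ sweeps $(0,2\pi)$ strictly monotonically, and $FB$ is not real at $\omega_b$. The limit of $\kappa_b^2q$ as $\kappa_b\to0$ therefore crosses the positive real axis transversally at a finite $y$. It follows that $q_*\ge\text{const}/\kappa_b^2>0$ for small $\kappa_b$.

By the open mapping theorem, $q_*$ is attained on the imaginary axis, at $s=-i\omega_*$, and by conjugation symmetry we may take $\omega_*\ge0$. Since $FB/G^4$ is bounded on that axis, $|Z(-i\omega_*)|=O(\kappa_b)$. Thus $\omega_*\to\omega_b$ as $\kappa_b\to0$.

Choose $G$ so that $Q_*=G^4q_*<1$. By Eqs.~(\ref{schur}) and (\ref{toep}), the chain is stable for every $N$. At $\omega_*$, a diagonal similarity transformation turns $Z-\widetilde\Sigma$ into a normal matrix with off-diagonal entries $-\sqrt{FB}$ and eigenvalues of modulus at least $|Z|(1-\sqrt{Q_*})$. The transformation leaves diagonal perturbations unchanged, so this number is a margin for every $N$. Finally, Eqs.~(\ref{cramer}) and (\ref{toep}) give
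\begin{equation}
\lim_{N\to\infty}|D_{N1}(\omega_*)|^{2/N}=\left|\frac FB\right|\frac{Q_*}{(1+\sqrt{1-Q_*})^2}.
\end{equation}
This tends to $\rho(\omega_b)$ as $Q_*\to1$ and $\kappa_b\to0$.

\section*{S6. Tolerance to imperfections}

Suppose that errors in the two-mode links leave a residual self-energy $\sigma_j(s)$ on site $j$ and produce forward and backward couplings $F_j(s)$ and $B_j(s)$. The undriven links are assumed to remain strictly stable. Define
\begin{equation}
E_0=\sup_{j,\omega}\left|\frac{\sigma_j}{Z}\right|,\qquad E_1=\sup_{j,\omega}\frac{\sqrt{|F_jB_j|}}{|Z|}.
\end{equation}
We show that the array is stable for every $N$ if
\begin{equation}\label{tol}
E_0+2E_1<1 .
\end{equation}
The functions $\sigma_j/Z$ and $F_jB_j/Z^2$ are analytic in the closed right half-plane and vanish at infinity. By the maximum principle, they are bounded there by $E_0$ and $E_1^2$. Gaussian elimination gives $\det(Z-\widetilde\Sigma)=Z^N\prod_j\tau_j$, where
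\begin{equation}
\tau_1=1-\frac{\sigma_1}{Z},\qquad \tau_{j+1}=1-\frac{\sigma_{j+1}}{Z}-\frac{F_jB_j}{Z^2\tau_j}.
\end{equation}
If $|\tau_j-1|\le E_0+E_1$, then \eref{tol} gives $|\tau_j|>E_1$, and hence $|\tau_{j+1}-1|\le E_0+E_1$. The bound holds for $j=1$, so it holds for all $j$ and no $\tau_j$ vanishes. Equation~(\ref{schur}) then proves stability. By \eref{cramer}, the exponential gain also survives:
\begin{equation}
|D_{N1}|\ge\frac{\prod_{j=1}^{N-1}|F_j|}{|Z|^N(1+E_0+E_1)^N}.
\end{equation}

For phase errors alone, $\varphi=\vartheta+\phi_j$ on link $j$, Sec.~S2 gives $\sigma_j=0$, $F_j=2\eta G^2\sin(2\vartheta+\phi_j)/d$, and $B_j=-2\eta G^2\sin\phi_j/d$. Thus $E_0=0$ and $E_1^2\le\max_j|\phi_j|\,\max_\omega\cG/\sin^22\vartheta$. Inserting this in \eref{tol} gives the tolerance quoted in the main text.

\end{document}
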